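\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf A short proof of the shape theorem for Fisher-KPP propagation with a line of fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Berestycki, Roquejoffre and Rossi on the expansion shape in the road-field model. The shape is a sublevel set of one Legendre transform, and its geometric properties are read from this formula. Every velocity inside the shape is reached by an explicit subsolution, a real exponential times the cube of a piecewise quadratic function. The only results about the system that we quote are well-posedness and the classical comparison principle.
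\end{abstract}

\section{Introduction}

The road-field system of Berestycki, Roquejoffre and Rossi \cite{BRR13} models a population that reproduces in the half-plane $\Omega:=\R\times(0,+\infty)$, the field, and moves with a different diffusivity along its boundary, the road. Write $z=(x,y)$. The densities $u(x,t)$ on the road and $v(z,t)$ in the field solve
\begin{equation}\label{model}
\begin{cases}
u_t-Du_{xx}=\nu v|_{y=0}-\mu u, & x\in\R,\ t>0,\\
v_t-d\Delta v=f(v), & z\in\Omega,\ t>0,\\
-dv_y|_{y=0}=\mu u-\nu v|_{y=0}, & x\in\R,\ t>0.
\end{cases}
\end{equation}
Here $d,D,\mu,\nu>0$, and $f\in C^1([0,+\infty))$ is of KPP type:
\[
f(0)=f(1)=0,\quad f>0\text{ in }(0,1),\quad f<0\text{ in }(1,+\infty),\quad f(v)\le f'(0)v .
\]
Throughout the paper, the initial datum of $(u,v)$ is continuous, nonnegative, compactly supported and not identically $(0,0)$.

Without the road, the population spreads in all directions at the speed $c_K:=2\sqrt{df'(0)}$, see \cite{AW}. The speed along the road was found in \cite{BRR13}, and it exceeds $c_K$ exactly when $D>2d$. The other directions were treated in \cite{BRR16}, with the following outcome. We write $\xi_\vt:=(\sin\vt,\cos\vt)$ for $|\vt|\le\pi/2$.

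\begin{theorem}[\cite{BRR16}]\label{thm:speed}
There is a function $w_*\ge c_K$ in $C^1([-\pi/2,\pi/2])$ such that, for every $\e>0$,
\[
\lim_{t\to+\infty}v(z_0+ct\xi_\vt,t)=
\begin{cases}
0&\text{if }c>w_*(\vt)+\e,\\
1&\text{if }0\le c<w_*(\vt)-\e,
\end{cases}
\]
uniformly in such $(c,\vt)$ and locally uniformly in $z_0\in\ol\Omega$. When $D>2d$, the directions with $w_*(\vt)>c_K$ are those with $|\vt|>\vt_0$, for some $\vt_0\in(0,\pi/2)$.
\end{theorem}

Our purpose is to give a short proof of this result and of the more precise Theorem~\ref{thm:main}, which is the main theorem of \cite{BRR16}.

Section~\ref{sec:main} states that theorem and compares the proof with the earlier ones. Section~\ref{sec:waves} defines the shape from the planar waves. The subsolutions are built in Section~\ref{sec:sub}, and spreading is deduced in Section~\ref{sec:spread}. Section~\ref{sec:further} contains the remaining properties of $w_*$.

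\section{Statement of the result and discussion}\label{sec:main}

\subsection{The main result}

A set $\W\subset\ol\Omega$, equal to the closure of its interior, is the \emph{asymptotic expansion shape} of \eqref{model} if, for every solution as above and every $\e>0$,
\begin{align}
&\lim_{t\to+\infty}\ \sup\big\{v(z,t)\ :\ z\in\ol\Omega,\ \dist(z/t,\W)>\e\big\}=0,\label{W+}\\
&\lim_{t\to+\infty}\ \sup\big\{|v(z,t)-1|\ :\ z\in\ol\Omega,\ \dist(z/t,\ol\Omega\setminus\W)>\e\big\}=0.\label{W-}
\end{align}

\begin{theorem}[{\cite[Theorem 2.1]{BRR16}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] \emph{(Spreading).} System \eqref{model} has an asymptotic expansion shape $\W$.
\item[(ii)] \emph{(Geometry).} The set $\W$ is convex, and
\[
\W=\{r\xi_\vt\ :\ |\vt|\le\pi/2,\ 0\le r\le w_*(\vt)\}
\]
for an even function $w_*\in C^1([-\pi/2,\pi/2])$. For some $\vt_0\in(0,\pi/2]$,
\[
w_*=c_K\ \text{ in }[0,\vt_0],\qquad w_*'>0\ \text{ in }(\vt_0,\pi/2].
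\]
The convex hull $\ul\W$ of the half-disc $\{z\in\ol\Omega:|z|\le c_K\}$ and the points $(\pm w_*(\pi/2),0)$ is a subset of $\W$, and a proper one if $D>2d$.
\item[(iii)] \emph{(Enhancement).} One has $\vt_0<\pi/2$ if and only if $D>2d$. In that range $\vt_0$ is strictly decreasing in $D$, and $w_*(\vt)$ is strictly increasing in $D$ when $\vt>\vt_0$.
\end{enumerate}
\end{theorem}

We first normalise the problem. Take $f'(0)t$ and $\sqrt{f'(0)/d}\,z$ as new variables and $\mu u/\nu$ as the new unknown on the road. Rename $D/d$, $\mu/f'(0)$, $\nu/\sqrt{df'(0)}$ and $f/f'(0)$ as $D,\mu,\nu$ and $f$. Then \eqref{model} becomes
\begin{equation}\label{sys}
u_t-Du_{xx}=\mu(v-u),\qquad v_t-\Delta v=f(v),\qquad v_y=\nu(v-u),
\end{equation}
where the first and third equations hold at $y=0$. Now $f'(0)=1$, $c_K=2$, and the threshold for $D$ is $2$. We work with \eqref{sys} from here on.

The following facts are taken from \cite[Propositions 3.1 and 3.2]{BRR13}. A supersolution is a classical pair satisfying the first two equations with ``$\ge$'' and the third with ``$\le$''.

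\begin{proposition}\label{pro:cauchy}
The Cauchy problem for \eqref{sys} has a unique nonnegative bounded classical solution. For $t>0$, it satisfies $u>0$ in $\R$ and $v>0$ in $\ol\Omega$. A nonnegative supersolution that lies above $(u,v)$ at $t=0$ does so for all $t>0$.
\end{proposition}

\subsection{Earlier proofs and comments}

We know of two proofs of the spreading property. In both, the lower bound is a substantial piece of work.

The original proof \cite{BRR16} uses Rouch\'e's theorem to produce complex planar waves for a penalised system. Their real parts are truncated by a reflection, and the phases of the two components are compared on the road. This yields subsolutions in a generalised sense, for which a comparison principle is then proved. The conclusion also needs parabolic compactness and the spreading theorem along the road from \cite{BRR13}, which has its own complex construction.

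Henderson and Lam \cite{HL} gave a second proof, for the logistic nonlinearity and $D>d$. They pass to a Hamilton-Jacobi limit, identify it as a flux-limited viscosity solution in the sense of Imbert and Monneau \cite{IM}, and study the associated control problem. Their method also gives optimal paths and covers conical fields, which we do not consider.

The proof below uses none of these tools. It rests on the following observation. The field and the road have convex dispersion relations $H$ and $B$. Given a velocity $\zeta$, let $p$ maximise $p\cdot\zeta-\max\{H(p),B(p)\}$. Then $\zeta$ lies on the segment between the group velocities $\nabla H(p)$ and $\nabla B(p)$. In the frame moving with velocity $\zeta$, the drifts in the field and on the road are therefore \emph{parallel}. A cut-off that is constant in their common direction feels neither drift, and so a real exponential can be truncated directly. One formula covers all directions, including that of the road, with uniform constants.

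Several ingredients are borrowed. The planar waves, the upper bound, and the idea of a travelling subsolution supported in an oblique half-strip come from \cite{BRR16}. The Hamiltonians $H$ and $B$ appear in \cite{HL}, where $\W$ is a sublevel set of a value function. Legendre transforms in KPP spreading go back to \cite{GF}, and that of a maximum of Hamiltonians is familiar from large deviations with boundaries or interfaces \cite{DEW,KM}. Powers of $R^2-|z|^2$ are classical barriers, and replacing a distance function by a smooth function touching it is Calabi's device \cite{Cal}. What we add is the subsolution \eqref{sub}, and the derivation of the whole theorem from the formula \eqref{I}.

\section{Planar waves and the definition of the shape}\label{sec:waves}

For $p=(\alpha,\beta)$ with $\beta>-\nu$, set $h:=1/(\nu+\beta)$ and
\[
H(p):=|p|^2+1,\qquad B(p):=D\alpha^2-\mu\beta h=D\alpha^2-\mu+\mu\nu h .
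\]
Both functions are strictly convex, with $\nabla H=2p$ and $\nabla B=(2D\alpha,-\mu\nu h^2)$. The pair
\begin{equation}\label{wave}
V=e^{\lambda t-p\cdot z},\qquad U=\frac1{\nu h}V|_{y=0}
\end{equation}
satisfies the third equation of \eqref{sys}, as well as
\[
U_t-DU_{xx}-\mu(V-U)=(\lambda-B(p))U,\qquad V_t-\Delta V-V=(\lambda-H(p))V.
\]
Since $f(v)\le v$, its positive multiples are supersolutions as soon as $\lambda\ge\Lambda(p)$, where $\Lambda:=\max\{H,B\}$. We define
\begin{equation}\label{I}
I(\zeta):=\max_{p\in\R\times(-\nu,+\infty)}\big(p\cdot\zeta-\Lambda(p)\big),\qquad
\W:=\{\zeta\in\ol\Omega\ :\ I(\zeta)\le0\}.
\end{equation}

\begin{lemma}\label{lem:I}
For each $\zeta\in\R^2$ the maximum in \eqref{I} is attained at a single point $p(\zeta)$. The function $I$ is convex and of class $C^1$, with $\nabla I(\zeta)=p(\zeta)$.

Let $\zeta\in\ol\Omega$, $p=p(\zeta)$ and $N=(N_1,N_2):=\nabla B(p)-\nabla H(p)$. Then
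\[
\beta\ge0,\qquad N_2<0,\qquad \Lambda(p)=H(p),\qquad \zeta=2p+sN\ \text{ for some }s\in[0,1).
\]
If $s>0$, then also $B(p)=H(p)$ and $p\cdot N>0$.
\end{lemma}

\begin{proof}
The function $p\mapsto p\cdot\zeta-\Lambda(p)$ is strictly concave. It tends to $-\infty$ as $|p|\to\infty$ or $\beta\to-\nu$, locally uniformly in $\zeta$. So the maximiser exists, is unique and is continuous in $\zeta$. The inequalities
\[
p(\zeta)\cdot(\zeta'-\zeta)\le I(\zeta')-I(\zeta)\le p(\zeta')\cdot(\zeta'-\zeta)
\]
then show that $I$ is convex and $C^1$, with gradient $p(\zeta)$.

The vector $\zeta$ lies in the convex hull of the gradients at $p$ of those functions among $H,B$ that equal $\Lambda$ at $p$. Otherwise $p\cdot\zeta-\Lambda(p)$ would increase in a direction separating $\zeta$ from this hull. Thus $\zeta=(1-s)\nabla H(p)+s\nabla B(p)$ with $s\in[0,1]$, where $H(p)=\Lambda(p)$ if $s<1$ and $B(p)=\Lambda(p)$ if $s>0$. The second component of this identity is
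\[
0\le\zeta_2=2(1-s)\beta-s\mu\nu h^2 .
\]
It forces $s<1$ and $\beta\ge0$. Hence $N_2=-2\beta-\mu\nu h^2<0$ and $\nu h\le1$. Finally,
\[
p\cdot N=2\big(B(p)-H(p)\big)+2+\mu\beta h(2-\nu h),
\]
which is at least $2$ when $s>0$.
\end{proof}

We have $I(0)=-\min\Lambda=-1$ and $I(r\xi_\vt)\ge r-\Lambda(\xi_\vt)$. The convex function $r\mapsto I(r\xi_\vt)$ therefore has exactly one positive zero, at which it changes sign. We call this zero $w_*(\vt)$. At $\zeta=w_*(\vt)\xi_\vt$,
\begin{equation}\label{front}
\zeta\cdot\nabla I(\zeta)=p\cdot\zeta=\Lambda(p)=|p|^2+1>0,
\end{equation}
so $w_*\in C^1([-\pi/2,\pi/2])$ by the implicit function theorem. It is even because $\Lambda$ is even in $\alpha$. Thus $\W$ has the form stated in Theorem~\ref{thm:main}. It is compact and convex with nonempty interior, hence equal to the closure of its interior.

To find the critical angle, note that $2p\cdot\xi_\vt-H(p)=-|p-\xi_\vt|^2$ for every $p$. This gives $I(2\xi_\vt)\le0$, with equality if and only if $B(\xi_\vt)\le H(\xi_\vt)$. In other words, $w_*\ge2$, and
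\begin{equation}\label{angle}
w_*(\vt)=2\quad\Longleftrightarrow\quad D\sin^2\vt-\frac{\mu\cos\vt}{\nu+\cos\vt}\le2 .
\end{equation}
On $[0,\pi/2]$, the left side of the last inequality increases strictly from a negative value to $D$. So the inequality holds precisely on an interval $[0,\vt_0]$. If $D\le2$, then $\vt_0=\pi/2$. If $D>2$, then $\vt_0\in(0,\pi/2)$ is the angle giving equality, and it is strictly decreasing in $D$.

\section{Explicit subsolutions}\label{sec:sub}

This section proves the following estimate.

\begin{proposition}\label{pro:lower}
For every $\e\in(0,1)$ there are $m,L>0$ such that
\[
v\big((0,L)+(t-1)\zeta,\,t\big)\ge m\qquad\text{for all $t\ge1$ and all $\zeta\in\ol\Omega$ with $I(\zeta)\le-\e$.}
\]
\end{proposition}

\subsection{Maxima on the road}

We will use twice the following pointwise form of the contact argument of \cite{BRR13}.

\begin{lemma}\label{lem:road}
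Let $U(x,t)$ and $V(x,y,t)$ be at most $M_0$ near $(x_0,0,t_0)$, for $y\ge0$ and $t\le t_0$. Assume that, at this point,
\[
V_y\ge\nu(V-U),\qquad\text{and}\qquad U_t-DU_{xx}<\mu(V-U)\ \text{ if }U=M_0 .
\]
Then $U<M_0$ and $V<M_0$ at this point.
\end{lemma}

\begin{proof}
If $U=M_0$, then $0\le U_t-DU_{xx}<\mu(V-U)\le0$, which is absurd. So $U<M_0$. If $V=M_0$, then $0\ge V_y\ge\nu(V-U)>0$, which is again absurd.
\end{proof}

\subsection{The construction}

Let $\zeta\in\ol\Omega$ satisfy $I(\zeta)\le-\e$, and take $p,N,s$ from Lemma~\ref{lem:I}. Recall that $h\le1/\nu$. Since $\W$ is compact and $p(\zeta)$ is continuous, $p$ is bounded and $-N_2\ge\gamma|N|$ for some $\gamma>0$, both uniformly in $\zeta$. Fix $R>0$, independent of $\zeta$, such that
\begin{equation}\label{R}
\e R^2>27,\qquad 96\,\e D\gamma^2R^2>(30D+6\mu/\nu^2)^2,
\end{equation}
and put $L:=R+2/\nu$. The set
\[
\Gamma:=\{\sigma(\zeta-2p)\ :\ \sigma\ge0\}
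\]
is the half-line directed by $N$ if $s>0$, and is $\{0\}$ if $s=0$. For $Z\in\R^2$ let
\[
q(Z):=R^2-\dist(Z,\Gamma)^2,\qquad \tilde q:=q-hq_y ,
\]
where the subscripts $x,y$ denote derivatives in $Z_1,Z_2$. The function $q$ is $C^1$, with $\nabla q=-2(Z-Y)$, where $Y$ is the point of $\Gamma$ nearest to $Z$. For $z\in\ol\Omega$ and $t\ge1$ we set $Z:=z-(0,L)-(t-1)\zeta$ and $E:=e^{-p\cdot Z}$, and we define
\begin{equation}\label{sub}
\ul v:=E\,q_+^3,\qquad \ul u:=\frac1{\nu h}\,E\,\tilde q_+^{\,3}\Big|_{y=0}.
\end{equation}
Here $q_+=\max\{q,0\}$.

With $\rho=\dist(Z,\Gamma)$, both $q$ and $\tilde q$ are at most $R^2-\rho(\rho-2h)$. Hence $\ul u$ and $\ul v$ vanish unless $|Z-Y|<L$. Three properties follow.

\begin{enumerate}
\item[(a)] \emph{The functions $\ul u,\ul v$ are bounded, uniformly in $t$ and $\zeta$.} Indeed $p\cdot Y\ge0$ by Lemma~\ref{lem:I}, so $E\le e^{|p|L}$ on their supports.

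\item[(b)] \emph{For bounded $t$, their supports lie in a compact set independent of $\zeta$.} Indeed, $y\ge0$ gives $\gamma|Y|\le-Y_2\le2L+(t-1)\zeta_2$ there.

\item[(c)] \emph{At a point where $\ul u>0$, we have $s>0$, and $q=R^2-(\tau\cdot Z)^2$ nearby, where $\tau$ is a unit vector orthogonal to $N$.} Indeed $|Z|\ge L$ when $y=0$, so $Y\neq0$.
\end{enumerate}
Note that $|\tau_1|=|N_2|/|N|\ge\gamma$.

\subsection{The equation in the field}

Take a point where $\ul v>0$, freeze the corresponding $Y$, and consider the smooth function
\[
w:=E\,(R^2-|Z-Y|^2)^3 .
\]
Then $w\le\ul v$ everywhere, with equality at the chosen point. At that point,
\[
\frac{w_t-\Delta w-w}{E}=\big(p\cdot\zeta-H(p)\big)q^3+6q^2(\zeta-2p)\cdot(Z-Y)+36q^2-24R^2q .
\]
The first coefficient is $I(\zeta)\le-\e$. The second term is nonpositive, because $Y$ is the projection of $Z$ on the convex set $\Gamma$ and $Y+(\zeta-2p)\in\Gamma$. Also $36q<\frac\e2q^2+24R^2$ by \eqref{R}. Therefore
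\begin{equation}\label{field}
w_t-\Delta w<(1-\e/2)\,w\qquad\text{at the chosen point.}
\end{equation}

\subsection{The two equations on the road}

Both follow from the convexity of $\sigma\mapsto\sigma_+^3$. For the exchange condition, at $y=0$,
\begin{equation}\label{exchange}
\nu\ul v-\ul v_y=\frac Eh\Big(q_+^3+3q_+^2(\tilde q-q)\Big)\le\frac Eh\,\tilde q_+^{\,3}=\nu\ul u .
\end{equation}

Next, take a point where $\ul u>0$ and write $\psi:=\tilde q^{\,3}$. The formulas for $B$ and $\nabla B$ give
\begin{equation}\label{roadid}
\begin{split}
\frac{\nu h}{E}\Big(\ul u_t-D\ul u_{xx}-\mu(\ul v-\ul u)\Big)
={}&\big(p\cdot\zeta-B(p)\big)\psi+\big(\nabla B(p)-\zeta\big)\cdot\nabla\psi\\
&-D\psi_{xx}+\mu\nu h\big(\psi+h\psi_y-q_+^3\big).
\end{split}
\end{equation}
By (c) we have $s>0$, so the first coefficient is again $I(\zeta)\le-\e$. Also by (c), near this point,
\[
\tilde q=R^2+k^2-(\tau\cdot Z-k)^2,\qquad h\tilde q_y=q-\tilde q+2k^2,\qquad\text{where }k:=h\tau_2 .
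\]
The second term in \eqref{roadid} vanishes, since $\nabla\psi$ is parallel to $\tau$ and $\nabla B(p)-\zeta=(1-s)N$. For the last two terms,
\begin{gather*}
-\psi_{xx}=\tau_1^2\big(30\tilde q^{\,2}-24(R^2+k^2)\tilde q\big)\le30\tilde q^{\,2}-24\gamma^2R^2\tilde q,\\
\psi+h\psi_y=\tilde q^{\,3}+3\tilde q^{\,2}(q-\tilde q)+6k^2\tilde q^{\,2}\le q_+^3+6\tilde q^{\,2}/\nu^2 .
\end{gather*}
So \eqref{roadid} is at most $\tilde q\,\big[-\e\tilde q^{\,2}+(30D+6\mu/\nu^2)\tilde q-24D\gamma^2R^2\big]$. The quadratic in brackets has negative discriminant by \eqref{R}. Hence
\begin{equation}\label{road}
\ul u_t-D\ul u_{xx}<\mu(\ul v-\ul u)\qquad\text{wherever }\ul u>0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{pro:lower}]
Recall that $u,v$ are positive for $t>0$ and that $f'(0)=1$. By (a) and (b), there is $\kappa>0$, independent of $\zeta$, such that
\[
U:=\kappa\ul u-u\qquad\text{and}\qquad V:=\kappa\ul v-v
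\]
are negative at $t=1$, and $f(\sigma)\ge(1-\e/2)\sigma$ for $0\le\sigma\le\kappa\sup\ul v$.

Suppose that $U$ and $V$ do not both stay negative. By (b), there is a first time $t_0>1$ at which one of them vanishes somewhere. Since $U=0$ implies $\ul u>0$, inequalities \eqref{exchange} and \eqref{road} allow us to apply Lemma~\ref{lem:road} with $M_0=0$. So the zero is not on the road: it is a zero $(z_0,t_0)$ of $V$ with $z_0\in\Omega$, and $\ul v>0$ there. Let $w$ be the smooth function attached to this point. Then $\kappa w-v\le0$ for $1\le t\le t_0$, with equality at $(z_0,t_0)$. At that point \eqref{field} yields
\[
0\le(\partial_t-\Delta)(\kappa w-v)<(1-\e/2)v-f(v)\le0,
\]
a contradiction. Thus $v>\kappa\ul v$ for all $t\ge1$. Taking $Z=0$ gives the result with $m=\kappa R^6$.
\end{proof}

\section{Proof of spreading}\label{sec:spread}

We now show that the set $\W$ in \eqref{I} satisfies \eqref{W+} and \eqref{W-}.

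\subsection{The upper bound}

\begin{proof}[Proof of \eqref{W+}]
Let $\zeta=w_*(\vt)\xi_\vt$, $p=p(\zeta)$ and $\lambda=\Lambda(p)$. Since $p$ is bounded and $\beta\ge0$, there is $C>0$, independent of $\vt$, such that $C$ times the pair \eqref{wave} lies above $(u,v)$ at $t=0$. By Proposition~\ref{pro:cauchy} it does so for all times. By \eqref{front}, $\lambda=w_*(\vt)\,p\cdot\xi_\vt\ge1$. If $z=ct\xi_\vt$ with $c\geq0$ and $\dist(z/t,\W)>\e$, then $c>w_*(\vt)+\e$, and so
\[
v(z,t)\le Ce^{-(c-w_*(\vt))\,t\,p\cdot\xi_\vt}\le Ce^{-\e t/\max w_*}.\qedhere
\]
\end{proof}

\subsection{The lower bound}

A barrier turns the positive bound of Proposition~\ref{pro:lower} into convergence to $1$, up to the road.

\begin{lemma}\label{lem:one}
Given $m,L,\delta>0$, there is $T>0$ with the following property. Let $z_1\in\ol\Omega$, $t_1>T$ and
\[
Q:=\{(z,t)\in\ol\Omega\times\R\ :\ |z-z_1|^2+(t-t_1)^2\le T^2\}.
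\]
If $v\ge m$ in $Q\cap\{y\ge L\}$, then $|v(z_1,t_1)-1|\le3\delta$.
\end{lemma}

\begin{proof}
Let $M\ge1$ be an upper bound for $u$ and $v$. Fix a sign and set $(U,V):=\pm(u-1,v-1)$. This pair solves the first and third equations of \eqref{sys}. At points of $Q$ where $V\ge\delta$ and $y>0$, we have $V_t-\Delta V=-|f(v)|\le0$. If moreover $y\ge L$, then $|f(v)|\ge\omega$, for some $\omega>0$ depending only on $f,m,M,\delta$.

Fix $0<\eta<\min\{\delta,\omega\}$, and put $g(y):=\cos\frac{y+1}{L+1}$ and $b:=-g'(0)/(2\nu)>0$. Define
\[
\ol V:=2\delta+\eta g(y)+\frac M{T^2}\big(|z-z_1|^2+(t-t_1)^2\big),\qquad \ol U:=\ol V|_{y=0}+\eta b .
\]
In $Q$, uniformly with respect to $(z_1,t_1)$,
\begin{align*}
\ol U_t-D\ol U_{xx}-\mu(\ol V-\ol U)&=\mu\eta b+O(1/T)&&\text{at }y=0,\\
\nu(\ol V-\ol U)-\ol V_y&=\nu\eta b+O(1/T)&&\text{at }y=0,\\
\ol V_t-\Delta\ol V&=\eta g(y)/(L+1)^2+O(1/T).
\end{align*}
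For $T$ large, the first two quantities are positive. The third is then larger than $-\omega$ everywhere, and positive for $y\le L$, where $g\ge\cos1$.

Suppose that the larger of the maxima of $U-\ol U$ on $Q\cap\{y=0\}$ and of $V-\ol V$ on $Q$ is positive. It is not attained on the spherical part of $\partial Q$, where $\ol U,\ol V>M$. By Lemma~\ref{lem:road}, it is not attained on the road. So $V-\ol V$ has a positive maximum in the interior of $Q$. There $V>\ol V\ge\delta$, whence $(\partial_t-\Delta)(V-\ol V)<0$, which is impossible at a maximum. We conclude that $V(z_1,t_1)\le\ol V(z_1,t_1)\le3\delta$ for both signs.
\end{proof}

\begin{proof}[Proof of \eqref{W-}]
The set $K:=\{\zeta\in\ol\Omega:\dist(\zeta,\ol\Omega\setminus\W)\ge\e\}$ is a compact subset of $\W$ containing no point $w_*(\vt)\xi_\vt$. Hence $I\le-2\e'$ on $K$ for some $\e'\in(0,1)$. Take $m,L$ from Proposition~\ref{pro:lower} applied with $\e'$. Given $\delta>0$, take $T$ from Lemma~\ref{lem:one}.

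Let $z_1/t_1\in K$ with $t_1$ large, and let $(z,t)\in Q$ with $y\ge L$. The vector
\[
\zeta:=\frac{z-(0,L)}{t-1}
\]
belongs to $\ol\Omega$, and $\zeta-z_1/t_1=O(1/t_1)$ uniformly in $z_1,z,t$. So $I(\zeta)\le-\e'$ once $t_1$ exceeds a constant, and then $v(z,t)\ge m$. Lemma~\ref{lem:one} gives $|v(z_1,t_1)-1|\le3\delta$.
\end{proof}

This proves Theorem~\ref{thm:main}(i). Theorem~\ref{thm:speed} follows as well, in view of Section~\ref{sec:waves}. Indeed, $z_0/t\to0$, and the sets $\{c\xi_\vt:c\ge w_*(\vt)+\e\}$ and $\{c\xi_\vt:0\le c\le w_*(\vt)-\e\}$ lie at positive distance from $\W$ and from $\ol\Omega\setminus\W$ respectively.

\section{The remaining properties of $w_*$}\label{sec:further}

Since $\W$ is convex and $w_*\ge2$, we have $\ul\W\subset\W$. Together with Section~\ref{sec:waves}, the next statement completes the proof of parts (ii) and (iii) of Theorem~\ref{thm:main}.

\begin{proposition}
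Let $D>2$ and $\vt\in(\vt_0,\pi/2]$. Then $w_*'(\vt)>0$, and $w_*(\vt)$ increases strictly when $D$ is increased. Moreover, $\W\neq\ul\W$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:I} to $\zeta=w_*(\vt)\xi_\vt$. By \eqref{front},
\[
1-|p|^2=s\,p\cdot N .
\]
If $s=0$, then $w_*(\vt)=2|p|=2$, contrary to $\vt>\vt_0$. Hence $s>0$, which gives $B(p)=\Lambda(p)$ and $|p|<1$. Also $\alpha>0$, because $0<\zeta_1=2\alpha(1-s+sD)$.

Differentiating the identity $I(w_*(\vt)\xi_\vt)=0$, we find
\[
w_*'(\vt)\;p\cdot\xi_\vt=\beta\zeta_1-\alpha\zeta_2=s\alpha\,(2D\beta+\mu\nu h^2)>0 .
\]
Since $p\cdot\xi_\vt>0$ by \eqref{front}, this shows that $w_*'(\vt)>0$.

The function $p'\mapsto p'\cdot\zeta-\Lambda(p')$ vanishes at $p$ and is negative elsewhere. Replacing $D$ by any larger value raises it nowhere. It lowers it strictly at $p$, because $B(p)=\Lambda(p)$ and $\alpha\ne0$. So its maximum $I(\zeta)$ becomes negative, which means that $w_*(\vt)$ increases strictly.

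Finally, take $\vt\in(\vt_0,\pi/2)$. The tangent to $\partial\W$ at $\zeta$ has normal $\nabla I(\zeta)=p$, so its distance from the origin is
\[
\frac{p\cdot\zeta}{|p|}=|p|+\frac1{|p|}>2 .
\]
(This is the normal speed considered in \cite[Section 6]{BRR16}.) On the other hand, $\Omega\cap\partial\ul\W$ consists of an arc of the circle $|z|=2$ and two segments tangent to it, so all its tangents are at distance $2$ from the origin. Hence $\W\ne\ul\W$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AW} D.~G. Aronson and H.~F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978), 33--76.

\bibitem{BRR13} H. Berestycki, J.-M. Roquejoffre and L. Rossi, The influence of a line with fast diffusion on Fisher-KPP propagation, \emph{J. Math. Biol.} 66 (2013), 743--766; arXiv:1210.3721.

\bibitem{BRR16} H. Berestycki, J.-M. Roquejoffre and L. Rossi, The shape of expansion induced by a line with fast diffusion in Fisher-KPP equations, \emph{Comm. Math. Phys.} 343 (2016), 207--232; arXiv:1402.1441.

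\bibitem{Cal} E. Calabi, An extension of E. Hopf's maximum principle with an application to Riemannian geometry, \emph{Duke Math. J.} 25 (1958), 45--56.

\bibitem{DEW} P. Dupuis, R.~S. Ellis and A. Weiss, Large deviations for Markov processes with discontinuous statistics, I: General upper bounds, \emph{Ann. Probab.} 19 (1991), 1280--1297.

\bibitem{GF} J. G\"artner and M.~I. Freidlin, On the propagation of concentration waves in periodic and random media, \emph{Soviet Math. Dokl.} 20 (1979), 1282--1286.

\bibitem{HL} C. Henderson and K.-Y. Lam, A Hamilton-Jacobi approach to road-field reaction-diffusion models, arXiv:2407.15760 (2024).

\bibitem{IM} C. Imbert and R. Monneau, Flux-limited solutions for quasi-convex Hamilton-Jacobi equations on networks, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017), 357--448.

\bibitem{KM} R.~C. Kraaij and L. Mah\'e, Well-posedness of Hamilton-Jacobi equations in population dynamics and applications to large deviations, arXiv:1803.04525 (2018).

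\end{thebibliography}

\end{document}
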